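\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\begin{document}

\title{\bf The $\Sigma_Q$ to Nucleon Rare Decay Form Factors in Large-$N_c$ QCD and in the Heavy Quark Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, at leading order in $1/N_c$ and for any mass of the quark $Q$, the twelve form factors of $\Sigma_b\to n\,l^+l^-$ and $\Sigma_c\to p\,l^+l^-$ are fixed by those of $\Lambda_Q\to N$, for which lattice QCD results exist. No Borel mass, continuum threshold or interpolating current enters. Six of the resulting relations also hold in the heavy quark limit at any $N_c$, so their corrections are of order $\Lambda_{QCD}/(N_cm_Q)$. The two form factor approximation used earlier for these decays is incompatible with heavy quark symmetry. At large recoil only one function survives at leading power, and we obtain it in closed form at order $\alpha_s^2$. With lattice input we find $g_1(0)/f_1(0)\simeq-0.3$ for $\Sigma_c\to p$, opposite in sign to the earlier study of this decay. The branching fraction of $\Sigma_b\to n\,l^+l^-$ at $q^2\ge16~GeV^2$ is about $3\times10^{-19}$.
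\end{abstract}

\maketitle

\section{Introduction}

The decays $\Sigma_b\to n\,l^+l^-$ and $\Sigma_c\to p\,l^+l^-$ probe the flavor changing neutral currents (FCNC) $b\to d$ and $c\to u$ in baryons whose light quarks carry spin one. Azizi, Bayar and Zeyrek calculated their twelve form factors and their widths in light cone QCD sum rules \cite{ABZ}. The widths obtained there change by up to a factor of eight between two sets of nucleon distribution amplitudes (DA's). In heavy quark effective theory (HQET), that work adopts, as an approximation, the two form factor parameterization that is valid for $\Lambda_Q$.

Sextet to octet transitions have since been studied in sum rules \cite{KKMW,SigSig} and in quark models, most recently in \cite{Ni}. We know of no lattice calculation for $\Sigma_Q\to N$. The $\Lambda_Q\to N$ transitions, in contrast, have been calculated on the lattice for charm \cite{Meinel}, static \cite{DLMW} and relativistic bottom quarks \cite{DLM}. In the present work we connect the two transitions in QCD, and obtain three results.
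\begin{itemize}
\item At leading order in $1/N_c$ and at finite $m_Q$, all twelve $\Sigma_Q\to N$ form factors are explicit linear combinations of the $\Lambda_Q\to N$ ones, Eqs.~(\ref{main}) and (\ref{twelve}).
\item Six relations among ratios of form factors, Eq.~(\ref{six}), hold if either $N_c$ or $m_Q$ is large. They are therefore more accurate than the predictions of either limit alone.
\item At large recoil the leading power is described by a single function, given in Eq.~(\ref{xi}).
\end{itemize}

For the first result we use the consistency conditions of Dashen, Jenkins and Manohar \cite{DJM}. The closest earlier applications are to kaon couplings and hyperon decays \cite{DJM,FJM}, to heavy meson--baryon couplings at $m_Q\to\infty$ \cite{Jenkins93}, and to the isoscalar currents among $b$, $c$ and $s$ quarks \cite{Chow}. The factor $-1/3$ that appears below is the familiar spin factor of the SU(6) quark model \cite{QM}. Here it is derived in QCD for every current, at finite $m_Q$ and nonzero recoil. The second result uses the combined $1/N_c$ and $1/m_Q$ counting that Jenkins applied to baryon masses \cite{Jenkins96}. At large recoil, Mannel and Y.-M.~Wang parameterized the soft part of sextet to octet transitions by three unknown functions \cite{MW}, and W.~Wang identified the leading power for $\Lambda_b$ decays \cite{Wang}. The third result uses the operator analysis of \cite{Wang}. It includes a term that is stated to cancel in the diagrammatic discussion of that paper.

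Section II contains the relations among the form factors in the full theory and in HQET. Section III gives the numerical form factors and decay rates. The large recoil kernel is derived in the Appendix.

\section{Large-$N_c$ and HQET relations for transition form factors}

The short distance part of the decays follows from
\begin{equation}
{\cal H}_{eff}=\frac{G_F\alpha\lambda_Q}{2\sqrt2\pi}\Big\{\bar q\gamma_\mu(1-\gamma_5)Q\;\bar l\gamma^\mu(C_9+C_{10}\gamma_5)l-\frac{2m_QC_7}{q^2}\,\bar q\,i\sigma_{\mu\nu}q^\nu(1+\gamma_5)Q\;\bar l\gamma^\mu l\Big\},
\end{equation}
where $\lambda_Q$ is the CKM factor. We assume isospin symmetry. Let $B$ be $\Lambda_Q$ or the $I_3=0$ state $\Sigma_Q$, with mass $M$, momentum $p+q$ and spinor $u$. The nucleon has mass $m$ and momentum $p$. With the conventions of \cite{ABZ},
\begin{align}
\langle N|\bar q\gamma_\mu(1-\gamma_5)Q|B\rangle&=\bar u_N\big[\gamma_\mu f_1+i\sigma_{\mu\nu}q^\nu f_2+q_\mu f_3-(\gamma_\mu g_1+i\sigma_{\mu\nu}q^\nu g_2+q_\mu g_3)\gamma_5\big]u,\nonumber\\
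\langle N|\bar q\,i\sigma_{\mu\nu}q^\nu(1+\gamma_5)Q|B\rangle&=\bar u_N\big[\gamma_\mu f^T_1+i\sigma_{\mu\nu}q^\nu f^T_2+q_\mu f^T_3+(\gamma_\mu g^T_1+i\sigma_{\mu\nu}q^\nu g^T_2+q_\mu g^T_3)\gamma_5\big]u .
\end{align}
We write $M_\pm=M\pm m$ and $s_\pm=M_\pm^2-q^2$. Contracting the second line with $q^\mu$ gives $q^2f_3^T=-M_-f_1^T$ and $q^2g_3^T=M_+g_1^T$. Ten functions are thus independent, and we take them to be the helicity form factors \cite{FY}
\begin{align}
f_0&=f_1+\frac{q^2f_3}{M_-},& f_+&=f_1-\frac{q^2f_2}{M_+},& f_\perp&=f_1-M_+f_2,\nonumber\\
g_0&=g_1-\frac{q^2g_3}{M_+},& g_+&=g_1+\frac{q^2g_2}{M_-},& g_\perp&=g_1+M_-g_2,\nonumber\\
&& h_+&=f_2^T-\frac{M_+f_1^T}{q^2},& h_\perp&=f_2^T-\frac{f_1^T}{M_+},\nonumber\\
&& \tilde h_+&=g_2^T+\frac{M_-g_1^T}{q^2},& \tilde h_\perp&=g_2^T+\frac{g_1^T}{M_-}.\label{hel}
\end{align}
All ten equal one if $\langle N|\bar q\Gamma Q|B\rangle=\bar u_N\Gamma u$.

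We work in the rest frame of $B$, take $\vec p$ along the third axis, and quantize both spins along this axis. Each component of a current then defines a $2\times2$ spin matrix ${\cal A}^B$. Rotations about the axis and reflections in planes containing it fix the form of this matrix. The time and longitudinal components of a vector are proportional to the unit matrix, and those of an axial vector to $\sigma^3$. All transverse components are combinations of $\sigma^1$ and $\sigma^2$. Hence
\begin{equation}\label{classes}
f_0,\,f_+,\,h_+\ \leftrightarrow\ 1,\qquad g_0,\,g_+,\,\tilde h_+\ \leftrightarrow\ \sigma^3,\qquad f_\perp,\,g_\perp,\,h_\perp,\,\tilde h_\perp\ \leftrightarrow\ \sigma^{1,2}.
\end{equation}

We first consider the full theory, with $N_c\to\infty$ at fixed quark masses. The energy release is then of order $N_c^0$, and so is $|\vec p\,|$ in the whole physical region. We use three standard properties of large-$N_c$ baryons \cite{Witten,DJM,Jenkins93}.
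\begin{itemize}
\item The ground state baryons without $Q$ have $I=J=\frac12,\frac32,\dots$. Those with one $Q$ have $I=0,1,\dots$ and $J=|I\pm\frac12|$. Each pair $(I,J)$ occurs once, and the low states of each tower are split by $O(1/N_c)$.
\item A pion of momentum $k$ and isospin $a$ couples to both towers through the vertex $(N_cg/f_\pi)k^iX^{ia}$, with a common $g=O(1)$ and $f_\pi=O(\sqrt{N_c})$. At leading order the $X^{ia}$ are commuting Hermitian operators of spin one and isospin one. They form an orthogonal $3\times3$ matrix, and $\langle N|X^{ia}|N\rangle=\sigma^i\tau^a/3$.
\item The emission of one more meson, with energy of order $N_c^0$, costs a factor $N_c^{-1/2}$ in an amplitude.
\end{itemize}

Let ${\cal O}$ be one component of $\bar q\Gamma Q$ at fixed momentum transfer, regarded as a map from the heavy tower to the light one. Consider the same transition with a pion of energy $k^0=O(1)$ added to the final state. The pion can be emitted before or after the current acts, and the two baryon propagators are $\mp i/k^0$. Both baryon masses are of order $N_c$, so the current transfers the same momentum in the two graphs. Their sum is proportional to
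\begin{equation}
\frac{N_cg}{f_\pi}\,\frac{k^i}{k^0}\,\big(X^{ia}{\cal O}-{\cal O}X^{ia}\big).
\end{equation}
The prefactor grows as $N_c^{1/2}$, whereas the amplitude must be of order $N_c^{-1/2}$ relative to ${\cal O}$. Therefore
\begin{equation}\label{cons}
X^{ia}{\cal O}={\cal O}X^{ia}
\end{equation}
up to terms of relative order $1/N_c$.

This condition can be solved without knowing how ${\cal O}$ depends on $\Gamma$, $m_Q$ or $\vec p$. The state $\sum_{k,s}X^{k3}|\Lambda_Q,s\rangle\,\sigma^k_{s\beta}$ has $I=1$, $I_3=0$ and $J=\frac12$. Its norm is one, because $(X^{k3}\sigma^k)^2=1$. It is therefore the state $|\Sigma_Q,\beta\rangle$. Moreover ${\cal O}|\Lambda_Q,s\rangle$ has isospin $\frac12$, and the only such state in the light tower is the nucleon. Thus ${\cal O}|\Lambda_Q,s\rangle=\sum_\gamma|N,\gamma\rangle{\cal A}^\Lambda_{\gamma s}$. Moving ${\cal O}$ through $X^{k3}$ with Eq.~(\ref{cons}), we find
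\begin{equation}
{\cal A}^\Sigma_{\alpha\beta}=\sum_{k,\gamma,s}\langle N,\alpha|X^{k3}|N,\gamma\rangle\,{\cal A}^\Lambda_{\gamma s}\,\sigma^k_{s\beta}.
\end{equation}
We absorb the sign $\tau^3=\pm1$ in the phase of the state, and obtain
\begin{equation}\label{master}
{\cal A}^\Sigma=\frac{\kappa}{3}\sum_k\sigma^k{\cal A}^\Lambda\sigma^k,\qquad \kappa=1+O(1/N_c).
\end{equation}
Since $\sum_k\sigma^k\sigma^k=3$ and $\sum_k\sigma^k\sigma^j\sigma^k=-\sigma^j$, Eq.~(\ref{classes}) now gives our main result,
\begin{equation}\label{main}
F^\Sigma=\kappa F^\Lambda\quad\mbox{for }F=f_0,f_+,h_+,\qquad
F^\Sigma=-\frac{\kappa}{3}F^\Lambda\quad\mbox{for }F=f_\perp,g_0,g_+,g_\perp,h_\perp,\tilde h_+,\tilde h_\perp .
\end{equation}
The corrections to the matrix elements are of relative order $1/N_c$. The $\Sigma_Q$--$\Lambda_Q$ mass difference is one of them. Inverting Eq.~(\ref{hel}), the twelve original form factors are
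\begin{equation}\label{twelve}
f_i^{(T)\Sigma}=\kappa\Big[f_i^{(T)\Lambda}+\frac{4c_i}{3s_+}\big(f_1^{(T)\Lambda}-M_+f_2^{(T)\Lambda}\big)\Big],\qquad
g_i^{(T)\Sigma}=-\frac{\kappa}{3}\,g_i^{(T)\Lambda},
\end{equation}
where $(c_1,c_2,c_3)=(q^2,M_+,-M_-)$.

Part of the $1/N_c$ correction is group theoretical. As is usual \cite{DJM,FJM}, we keep this part by evaluating the leading one-body spin-flavor operator at finite $N_c$. Removing a quark from the nucleon leaves a state $|0\rangle$ of zero isospin and spin, or a state $|a,k\rangle$ of unit isospin and spin. The Wigner--Eckart theorem gives $\langle N|q^\dagger|0\rangle=r$ and $\langle N|q^\dagger|a,k\rangle=r\kappa\,\tau^a\sigma^k/\sqrt3$, which reproduces Eq.~(\ref{master}). The nucleon expectation values of $q^\dagger q$ and $q^\dagger\sigma^3q$ require $r^2(1+3\kappa^2)=N_c$ and $r^2(1-\kappa^2)=1$. Hence
\begin{equation}\label{kappa}
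\kappa=\sqrt{\frac{N_c-1}{N_c+3}} .
\end{equation}
This value is exact for the vector charge at $m_Q=m_q$, where the charge generates a flavor symmetry. Elsewhere there are further, dynamical, $1/N_c$ corrections.

We turn to HQET, with $N_c$ arbitrary. The heavy spin $s$ now decouples from the polarization $k$ of the light degrees of freedom, and $|\Sigma_Q,\beta\rangle=\sum_{k,s}|k,s\rangle\sigma^k_{s\beta}/\sqrt3$. Spin symmetry gives $\langle N|\bar q\Gamma h_v|k,s\rangle=W^k\Gamma u_s$, with $2\times4$ matrices $W^k$ that do not depend on $\Gamma$. Split each $W^k$ into the blocks that act on upper and lower Dirac components. The symmetries used for Eq.~(\ref{classes}) make these blocks proportional to $\sigma^k$ and $\sigma^k\sigma^3$, with equal coefficients for $k=1$ and $k=2$. For $\vec p\ne0$ the matrices $\sigma^k\bar u_N$ and $\sigma^k\bar u_N\slashed v$ span this space. Therefore
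\begin{equation}\label{hqet}
{\cal A}^\Sigma=\frac13\sum_k\sigma^k\big[\bar u_N(F_1^k+F_2^k\slashed v)\Gamma u\big]\sigma^k,\qquad F_j^{3}\equiv F_j^\parallel,\quad F_j^{1}=F_j^{2}\equiv F_j^\perp .
\end{equation}
This is a convenient form of the known spin symmetry decomposition \cite{MRR}. For $\Lambda_Q$ the matrix element is a single square bracket, with two functions $F_j^\Lambda$. Comparison with Eq.~(\ref{master}) shows that the four functions of $\Sigma_Q$ reduce to two at large $N_c$, with $F_j^\parallel=F_j^\perp=\kappa F_j^\Lambda$.

Let $m_Q\to\infty$ at fixed nucleon energy $E$, so that $q\to Mv$. Each helicity form factor then belongs to a matrix $\Gamma$ that commutes or anticommutes with $\slashed v$, and involves only $F_+=F_1+F_2$ or $F_-=F_1-F_2$. To all orders in $\alpha_s$, there are three matching coefficients \cite{BG}: $\eta_0$ for the time components of the vector and axial currents, $\eta_V$ for their space components, and $\eta_T$ for the tensor current. Equations (\ref{classes}) and (\ref{hqet}) give for $\Sigma_Q$
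\begin{align}
f_0&=\frac{\eta_0}{3}(F_+^\parallel+2F_+^\perp),& g_+&=\frac{\eta_V}{3}(F_+^\parallel-2F_+^\perp),& g_\perp&=-\frac{\eta_V}{3}F_+^\parallel,\nonumber\\
g_0&=\frac{\eta_0}{3}(F_-^\parallel-2F_-^\perp),& f_+&=\frac{\eta_V}{3}(F_-^\parallel+2F_-^\perp),& f_\perp&=-\frac{\eta_V}{3}F_-^\parallel .\label{hqS}
\end{align}
For $\Lambda_Q$ one has instead
\begin{equation}\label{hqL}
\frac{f_0}{\eta_0}=\frac{g_+}{\eta_V}=\frac{g_\perp}{\eta_V}=F_+^\Lambda,\qquad
\frac{g_0}{\eta_0}=\frac{f_+}{\eta_V}=\frac{f_\perp}{\eta_V}=F_-^\Lambda .
\end{equation}
For both baryons $h_+/f_+=h_\perp/f_\perp=\tilde h_+/g_+=\tilde h_\perp/g_\perp=\eta_T/\eta_V$. Eliminating the four functions from Eq.~(\ref{hqS}), we obtain
\begin{equation}\label{sr}
\frac{f_0^\Sigma}{\eta_0}+\frac{g_+^\Sigma+2g_\perp^\Sigma}{\eta_V}=0,\qquad
\frac{g_0^\Sigma}{\eta_0}+\frac{f_+^\Sigma+2f_\perp^\Sigma}{\eta_V}=0 .
\end{equation}
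If the $\Lambda$-type relations (\ref{hqL}) are imposed on $\Sigma_Q$, as in \cite{ABZ}, the left-hand sides become $4F_+$ and $4F_-$. That approximation is therefore compatible with heavy quark symmetry only if every form factor vanishes.

The two limits can now be combined. At equal nucleon energy, consider the relations
\begin{gather}
\left(\frac{g_++2g_\perp}{f_0}\right)^{\!\Sigma}=-\frac13\left(\frac{g_++2g_\perp}{f_0}\right)^{\!\Lambda},\qquad
\left(\frac{f_++2f_\perp}{g_0}\right)^{\!\Sigma}=\left(\frac{2f_\perp-3f_+}{g_0}\right)^{\!\Lambda},\nonumber\\
R^\Sigma=R^\Lambda\qquad\mbox{for}\qquad R=\frac{h_+}{f_+},\ \frac{h_\perp}{f_\perp},\ \frac{\tilde h_+}{g_+},\ \frac{\tilde h_\perp}{g_\perp}.\label{six}
\end{gather}
They hold for $N_c\to\infty$ at any $m_Q$, by Eq.~(\ref{main}). They also hold for $m_Q\to\infty$ at any $N_c$. In that limit both sides of the first two equal $-\eta_V/\eta_0$, and both sides of the other four equal $\eta_T/\eta_V$. In the double expansion, all corrections of order $1/N_c^n$ alone and of order $1/m_Q^n$ alone are thus absent. The first correction is of order $\Lambda_{QCD}/(N_cm_Q)$, nominally $10\%$ for charm and $3\%$ for bottom. Neither $\kappa$ nor the matching coefficients appear in Eq.~(\ref{six}).

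There remains the heavy quark limit at fixed $q^2/M^2<1$, in which $E$ grows with $m_Q$. Here we set $N_c=3$ and neglect the light quark masses. We take as input the operator analysis of \cite{Wang}, which does not depend on the spin of the light pair. It states that the leading power comes from the leading collinear current, matched onto operators built from $h_v$, two soft quarks and three collinear quarks. All five light fields have leading twist, and there are no additional gluons or transverse derivatives.

For these components, a collinear quark of chirality $\chi=\pm1$ has spin $\chi/2$ along the third axis, and a soft quark has spin $-\chi/2$. Label the spectators by 1 and 2, and the quark created by the current by 3. Chirality and angular momentum about the axis are conserved in every order of perturbation theory, so that
\begin{equation}
\chi_3-\chi_1-\chi_2=\chi_3+\chi_1+\chi_2 .
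\end{equation}
The light pair must have zero spin projection, and hence $F_j^\perp=0$ at leading power. The Appendix shows that, at the lowest order in $\alpha_s$, $F_2^\parallel=0$ and $F_1^\parallel=\xi(E)$. Consequently
\begin{equation}\label{lr}
f_0=f_+=g_0=g_+=h_+=\tilde h_+=-f_\perp=-g_\perp=-h_\perp=-\tilde h_\perp=\frac{\xi(E)}{3}.
\end{equation}
Up to the phase convention for the states,
\begin{gather}
\xi(E)=\frac{2\pi^2\alpha_s^2}{27}\,\frac{f_Nf_\Sigma}{E^2}\,I_NI_\Sigma,\label{xi}\\
I_N=\int[dx]\,\frac{\varphi(x_1,x_2,x_3)}{x_1x_2}\Big(\frac1{1-x_1}-\frac1{1-x_3}\Big),\qquad
I_\Sigma=\int_0^\infty\frac{d\omega_1d\omega_2\;\psi(\omega_1,\omega_2)}{\omega_1\omega_2(\omega_1+\omega_2)} .\nonumber
\end{gather}
Here $[dx]=dx_1dx_2dx_3\,\delta(1-\sum x_i)$. The functions $\varphi$ and $\psi$ are the leading twist DA's of $N$ and $\Sigma_Q$, normalized to one and defined in the Appendix. Both integrals converge for the standard end-point behavior $\varphi\sim x_1x_2x_3$ and $\psi\sim\omega_1\omega_2$. Tree level sum rules do not contain this $1/E^2$ term. They describe the soft contribution, which falls as $1/E^3$ \cite{MW,FY}.

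\section{Numerical results}

We use Eq.~(\ref{main}) with $\kappa=1/\sqrt3$. At $N_c=3$ the neglected terms may grow with the recoil, so we restrict ourselves to $|\vec p\,|\le1.3~GeV$. This covers the whole physical region for charm, and $q^2\ge16~GeV^2$ for bottom. The masses are $m_{\Sigma_c}=2.453$, $m_{\Lambda_c}=2.286$, $m_{\Sigma_b}=5.813$, $m_p=0.938$ and $m_n=0.940~GeV$.

For charm we take the nominal fit in Table V of \cite{Meinel}, which contains all ten form factors. We compare the two baryons at equal $q^2/q^2_{max}$. This is equivalent to equal energy at leading order in $1/N_c$, and it preserves the kinematic constraints at both ends of the spectrum. For bottom we use Eq.~(\ref{hqL}) with the static lattice results \cite{DLMW}, which also determine the tensor form factors. With energies in $GeV$, they are
\begin{equation}
F_+^\Lambda=\frac{3.24}{(1.66+E-m)^2},\qquad F_-^\Lambda=\frac{2.92}{(1.19+E-m)^2}.
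\end{equation}
At $\mu=m_b$ the matching coefficients are $\eta_0=1-2\alpha_s/3\pi$ and $\eta_V=\eta_T=1-4\alpha_s/3\pi$, and we set $\alpha_s=0.22$. The form factors are shown in Table \ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c||c|c|c|c|c|c|c|c|c|c|}\hline
 & $q^2$ & $f_0$ & $f_+$ & $f_\perp$ & $g_0$ & $g_+$ & $g_\perp$ & $h_+$ & $h_\perp$ & $\tilde h_+$ & $\tilde h_\perp$\\ \hline\hline
$\Sigma_c\to p$ & $0$ & $0.39$ & $0.39$ & $-0.22$ & $-0.12$ & $-0.12$ & $-0.12$ & $0.54$ & $-0.10$ & $-0.10$ & $-0.10$\\
 & $q^2_{max}$ & $0.72$ & $0.87$ & $-0.48$ & $-0.29$ & $-0.19$ & $-0.19$ & $1.16$ & $-0.22$ & $-0.18$ & $-0.18$\\ \hline
$\Sigma_b\to n$ & $16~GeV^2$ & $0.33$ & $0.44$ & $-0.15$ & $-0.16$ & $-0.10$ & $-0.10$ & $0.44$ & $-0.15$ & $-0.10$ & $-0.10$\\
 & $q^2_{max}$ & $0.65$ & $1.08$ & $-0.36$ & $-0.38$ & $-0.21$ & $-0.21$ & $1.08$ & $-0.36$ & $-0.21$ & $-0.21$\\ \hline
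\end{tabular}
\caption{Central values of the $\Sigma_Q\to N$ form factors at leading order in $1/N_c$.}\label{tab}
\end{table}

The main uncertainty comes from the dynamical $1/N_c$ terms, which we have not calculated. Power counting suggests about $30\%$ for each form factor, and up to a factor of two for a width. The overall normalization is the least certain quantity: using $\kappa=1$ in place of Eq.~(\ref{kappa}) would triple the widths. Since $m_Q$ is arbitrary, Eq.~(\ref{twelve}) can be tested with $Q=s$. The measured values of $g_1/f_1$ in $\Sigma^-\to n$ and $\Lambda\to p$ are in the ratio $-0.340/0.718=-0.47$ \cite{PDG}, while we predict $-1/3$. The sign agrees, and the deviation has roughly the expected size.

Ratios of form factors do not depend on $\kappa$. The $\Lambda_c$ values $f_1(0)=0.672\pm0.039$ and $g_1(0)=0.602\pm0.031$ \cite{Meinel} give $g_1(0)/f_1(0)\simeq-0.30$ for $\Sigma_c\to p$. The two full theory sets of \cite{ABZ} give $+1.6$ and $+3.4$. At zero recoil $g_+=g_\perp$, and the first relation in Eq.~(\ref{six}) yields the sharper prediction
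\begin{equation}
\frac{g_\perp}{f_0}(\Sigma_c\to p)\Big|_{q^2_{max}}=-0.27\pm0.02+O\Big(\frac{\Lambda_{QCD}}{N_cm_c}\Big).
\end{equation}
The quoted error is that of the nominal lattice fit, with correlations neglected.

In the helicity basis the differential width is \cite{rate}
\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{G_F^2\alpha^2|\lambda_Q|^2}{1536\pi^5M^3}\sqrt{s_+s_-}\;\beta\,\Big\{\Big(1+\frac{2m_l^2}{q^2}\Big)H(C_9,C_7)+\beta^2H(C_{10},0)+\frac{6m_l^2}{q^2}|C_{10}|^2\big(M_-^2s_+f_0^2+M_+^2s_-g_0^2\big)\Big\},
\end{equation}
where $\beta^2=1-4m_l^2/q^2$ and
\begin{align}
H(C,C_7)={}&s_-\Big[\,|CM_+f_++2m_QC_7h_+|^2+2q^2\Big|Cf_\perp+\frac{2m_QM_+}{q^2}C_7h_\perp\Big|^2\Big]\nonumber\\
&+s_+\Big[\,|CM_-g_++2m_QC_7\tilde h_+|^2+2q^2\Big|Cg_\perp+\frac{2m_QM_-}{q^2}C_7\tilde h_\perp\Big|^2\Big].
\end{align}
After the substitution $s_-=s_-^{max}y^2$, the integrand is smooth and even in $y$. The five-point Gauss rule then needs only the two values $y^2=0.290$ and $0.821$. Applied to $\Lambda_c\to ne^+\nu$, this rule gives $0.41\,|V_{cd}|^2~ps^{-1}$, in agreement with the value $0.405\,|V_{cd}|^2~ps^{-1}$ of \cite{Meinel}.

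For bottom we keep the inputs $C_7=-0.313$, $C_9=4.344$, $C_{10}=-4.669$ and $m_b=4.7~GeV$ of \cite{ABZ}, and likewise omit long distance effects. With $\alpha=1/137$ and $|\lambda_b|=8.6\times10^{-3}$,
\begin{equation}
\Gamma(\Sigma_b\to n\,l^+l^-)_{q^2\ge16~GeV^2}\simeq\begin{cases}1.7\times10^{-21}~GeV,& l=e,\mu,\\ 1.4\times10^{-21}~GeV,& l=\tau.\end{cases}
\end{equation}
For charm the standard model rate is dominated by nonlocal contributions \cite{Meinel}, so we leave the Wilson coefficients free. For light leptons the semileptonic operators alone give
\begin{equation}
\Gamma(\Sigma_c\to p\,l^+l^-)\simeq3.6\times10^{-20}\,|\lambda_c|^2\big(|C_9|^2+|C_{10}|^2\big)~GeV .
\end{equation}

We close with four observations.

a) The $\tau$ mode is hardly suppressed at low recoil. Its rate receives a large contribution from $f_0$, which does not carry the factor $-1/3$.

b) The $\Sigma_b$ baryons decay strongly, and the charged ones have widths of about $5~MeV$ \cite{PDG}. The low recoil branching fraction is therefore about $3\times10^{-19}$. The estimate $10^{-7}$ in \cite{ABZ} assumed a weak lifetime.

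c) The relations can be tested in the weak decays of $\Omega_Q$. Flavor SU(3) makes the $\Omega_c^0\to\Xi^-$ form factors $\sqrt2$ times those of $\Sigma_c\to p$. Using physical masses, $|V_{cd}|=0.225$ and a lifetime of $0.273~ps$, we find a branching fraction of about $1.7\times10^{-3}$ for $\Omega_c^0\to\Xi^-e^+\nu$. The quark model of \cite{Ni} gives $1.59\times10^{-3}$.

d) For the nucleon DA used in \cite{ABZ}, the Appendix gives $I_N=-30+35A_1^u+175(1-3V_1^d)$. This equals $-30$ for the asymptotic DA, and about $-8$ for $A_1^u=0.13$ and $V_1^d=0.30$. As an illustration take $\psi=\omega_1\omega_2e^{-(\omega_1+\omega_2)/\omega_0}/\omega_0^4$, for which $I_\Sigma=\omega_0^{-3}$. With $\omega_0=0.3~GeV$, $f_N=5\times10^{-3}~GeV^2$, $f_\Sigma=0.038~GeV^3$ \cite{Ali} and $\alpha_s=0.35$, we get $|\xi|/3=(2-7)\times10^{-4}$ at $E=3~GeV$. The asymptotic term is thus very small at the physical $b$ mass, where the soft term dominates. We have not calculated the soft term at large recoil, and so we quote no total width for $\Sigma_b\to n\,l^+l^-$.

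\section*{Appendix}

Here we derive Eq.~(\ref{xi}). Let $n=(1,0,0,-1)$, $\bar n=(1,0,0,1)$, $p=E\bar n$ and $P=n\cdot p=2E$. The spectators enter with momenta $k_i=\omega_in/2$. The three quarks leave with momenta $x_ip$ and spinors $\bar u_i$. We write $\omega=\omega_1+\omega_2$ and $x_{ij}=x_i+x_j$. In the gauge $n\cdot A=0$, a gluon of momentum $l$ with $l_\perp=0$ has the propagator
\begin{equation}
i\Big[-\frac{g_\perp^{\mu\nu}}{l^2}+\frac{n^\mu n^\nu}{(n\cdot l)^2}\Big].
\end{equation}
Since $\bar u_i\slashed p=0$ and $\slashed n\,u(k_i)=0$, the currents $j_i^\mu=\bar u_i\gamma^\mu u(k_i)$ are transverse. If spectator $i$ couples to only one gluon, that gluon has $l^2=-x_i\omega_iP$ and supplies the factor $-ig_s^2\slashed j_i/(x_i\omega_iP)$ at its other end.

Between color singlets each exchanged gluon gives the color factor $-2/3$, and the three-gluon vertex gives zero. In this gauge, attaching a gluon to the heavy quark replaces a propagator of order $1/\omega$ by one of order $1/P$. Such graphs are power suppressed. Two classes of graphs remain. In both, the propagator next to the weak vertex reduces to $-i\slashed p/(\omega P)$.

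In class A both gluons leave quark 3. If the last one goes to spectator 1, the propagator between the two emissions reduces to $i\slashed n/(2x_{13}P)$. Using $\bar u_3\slashed j_1\slashed n\slashed j_2\slashed p=-2P\,\bar u_3\slashed j_1\slashed j_2$, we get
\begin{equation}
T_A=\frac49\,\frac{g_s^4}{x_1x_2\,\omega_1\omega_2\,\omega P^3}\;\bar u_3\Big[\frac{\slashed j_1\slashed j_2}{x_{13}}+\frac{\slashed j_2\slashed j_1}{x_{23}}\Big]\Gamma u .
\end{equation}

In class B quark 3 emits one gluon, with $l=x_{12}p-\omega n/2$. It is absorbed by one spectator, say 1, which exchanges a second gluon with the other. The transverse part of the first propagator does not contribute, because $\bar u_1\gamma_\perp^\mu\slashed r\gamma_\perp^\nu u(k_1)=0$ for any $r$ in the plane of $p$ and $n$. The $n^\mu n^\nu$ part vanishes if its vertex stands next to $u(k_1)$. In the remaining ordering the internal quark has momentum $r=\omega n/2-x_2p$, with $r^2=-x_2\omega P$. The line of quark 3, the gluon and the spectator line then give, in this order,
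\begin{equation}
T_B=\frac49\Big[\frac{2g_s}{\omega}\,\bar u_3\Gamma u\Big]\Big[\frac{i}{x_{12}^2P^2}\Big]\Big[\frac{2ig_s^3\,j_1\cdot j_2}{x_2\omega_2\,\omega P}\Big]+(1\leftrightarrow2).
\end{equation}

In Feynman gauge $T_B$ comes from two sets of graphs, with the gluon emitted by the light or by the heavy quark. These are stated to cancel in \cite{Wang}, so we check the result in that gauge as well. The spectator current $J$, summed over both orderings, obeys $l\cdot J=0$. Hence $p\cdot J=\omega\,n\cdot J/(2x_{12})$. We also have $p\cdot l=-\omega P/2$ and, at leading power, $v\cdot l=x_{12}P/2$ and $v\cdot J=n\cdot J/2$. The two emissions combine into the eikonal factor
\begin{equation}
-g_s\Big(\frac{p\cdot J}{p\cdot l}-\frac{v\cdot J}{v\cdot l}\Big)=g_s\Big(\frac{n\cdot J}{x_{12}P}+\frac{n\cdot J}{x_{12}P}\Big).
\end{equation}
They are equal and add. Multiplying by the propagator $i/(x_{12}\omega P)$ reproduces $T_B$.

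Each $j_i$ is a circular polarization vector whose sense is fixed by the chirality, and $|\vec j_i|^2=2x_i\omega_iP$. For equal spectator chiralities $j_1\cdot j_2$ and $\slashed j_1\slashed j_2$ vanish, in accord with the selection rule of section II. For opposite chiralities $|j_1\cdot j_2|=2P\sqrt{x_1x_2\omega_1\omega_2}$. We choose the labels so that quarks 1 and 3 have the same chirality. The Fierz identity then gives $\bar u_3\slashed j_1=0$, and so $\bar u_3\slashed j_2\slashed j_1=2j_1\cdot j_2\,\bar u_3$. The sum of the graphs is
\begin{equation}\label{kernel}
T_A+T_B=\frac{8g_s^4}{9P^3}\,K\;j_1\cdot j_2\;\bar u_3\Gamma u,\qquad
K=\frac{1}{x_1x_2x_{23}\,\omega_1\omega_2\,\omega}-\frac{2}{x_{12}^2\omega^2}\Big(\frac1{x_1\omega_1}+\frac1{x_2\omega_2}\Big).
\end{equation}
As a further check, $K$ has the form of the most singular part of the Lepage--Brodsky kernel for the nucleon form factor \cite{LB} when the two incoming spectators become soft.

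To project on the baryons, we normalize the leading components of the fields so that an external quark contributes $\sqrt{x_iP}$ or $\sqrt{\omega_i}$. Up to a phase, $j_1\cdot j_2$ is then twice a product of four such components. The nucleon DA $f_N\varphi=V_1-A_1$ \cite{BFMS} corresponds to
\begin{equation}
\langle0|\epsilon^{abc}u^a_\uparrow(x_1)u^b_\downarrow(x_2)d^c_\uparrow(x_3)|p\uparrow\rangle=\frac14f_NP^{3/2}\varphi(x_1,x_2,x_3).
\end{equation}
For the current $\bar u\Gamma Q$, the flavors of quarks $(1,2,3)$ are $udu$ or $duu$. The two assignments have equal amplitudes in the isovector initial state. The proton has no $I=\frac32$ component, so its amplitudes for $uud$, $udu$ and $duu$ add to zero. The flavor sum therefore gives $-\varphi$. The neutron case follows by isospin.

The longitudinal leading twist DA of the heavy baryon is defined by \cite{Ali}
\begin{equation}
\langle0|\epsilon^{abc}\big[u^{aT}(t_1\bar n)C\slashed{\bar n}\,d^b(t_2\bar n)\big]h_v^c(0)|k=3,s\rangle=\frac{f_\Sigma}{\sqrt3}\,u_s\int d\omega_1d\omega_2\,e^{-i(t_1\omega_1+t_2\omega_2)}\psi(\omega_1,\omega_2),
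\end{equation}
with Wilson lines understood. Isospin and parity make $\psi$ symmetric in its arguments. The bilinear equals twice the sum of two products of components with opposite chiralities, and these contribute equally. Each product thus has the amplitude $f_\Sigma\psi/(4\sqrt3)$. The color projection gives $\epsilon^{abc}\epsilon^{abc}/36=1/6$. Collecting the factors, we have up to a phase
\begin{equation}
\langle N\uparrow|\bar q\Gamma h_v|k=3,s\rangle=\frac{8g_s^4}{9P^3}\cdot2\cdot\frac16\cdot\frac{f_NP^{3/2}}{4}\cdot\frac{f_\Sigma}{4\sqrt3}\cdot\frac{\bar u_N\Gamma u_s}{\sqrt P}\int K\varphi\,\psi .
\end{equation}
By Eq.~(\ref{hqet}) the left-hand side is $\bar u_N(F_1^\parallel+F_2^\parallel\slashed v)\Gamma u_s/\sqrt3$. Hence $F_2^\parallel=0$ and
\begin{equation}
\xi=\frac{g_s^4f_Nf_\Sigma}{54P^2}\int K\varphi\,\psi .
\end{equation}
Because $\psi$ is symmetric, $1/(\omega^2\omega_i)$ may be replaced by $1/(2\omega\omega_1\omega_2)$ under the integral. Then
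\begin{equation}
K\ \to\ \frac{1}{\omega\,\omega_1\omega_2}\;\frac1{x_1x_2}\Big(\frac1{x_{23}}-\frac1{x_{12}}\Big),
\end{equation}
and the convolution becomes the product $I_NI_\Sigma$. With $g_s^2=4\pi\alpha_s$ and $P=2E$, this is Eq.~(\ref{xi}).

Finally, let $\varphi=120x_1x_2x_3[1+a(x_1-x_2)+b(1-3x_3)]$, with $a=\frac{21}{2}A_1^u$ and $b=\frac72(1-3V_1^d)$. The two terms of $I_N$ are elementary integrals, and
\begin{equation}
I_N=\Big(30+\frac{10}{3}a-10b\Big)-(60-60b)=-30+35A_1^u+175(1-3V_1^d).
\end{equation}

\end{document}
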